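# Survival of Modulated Phases in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

## Abstract

The magnetoelastic Ising chain in a magnetic field is solved at low temperature, with all many-body interactions produced by the spin sum retained. Commensurate phases of arbitrarily high order and incommensurate phases are proved to survive in arbitrarily strong fields at a fixed nonzero temperature. A field sweep is a complete devil's staircase, not a harmless one. The slope and intercepts of the critical fields are found explicitly, with an exponentially small thermal correction that is uniform in the field and the period. Temperature does remove the phases closest to the antiferromagnet. There the staircase ends in a first order transition whose magnetization jump is asymptotically proportional to the temperature. The coefficient is found exactly.

---

A modulated phase [1] locks to the lattice in a sequence of steps when a parameter is varied. The sequence is a harmless staircase if it has finitely many steps. It is a complete devil's staircase if it has infinitely many and they leave out only a set of measure zero. Which of these a magnetic field produces is a basic question about a modulated magnet. In this paper we answer it rigorously for a magnetoelastic chain at low but nonzero temperature.

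Marchand and Caillé [2] studied this chain in zero field by summing over the spins and applying the effective potential method [3] to the lattice. Hu and Zhou [4] added a field. The spin sum then generates many-body forces, which they dropped. They found numerically that the critical fields are nearly linear, and concluded that the staircase is harmless.

Complete staircases are known at zero temperature for convex pair interactions [5,6], for some nonconvex ones [7], and for an Ising chain with spin-lattice coupling [8]. Closest to our zero-temperature problem are the exactly solved Frenkel–Kontorova chains with two alternating wells [9]. A recent exact treatment of a deformable Ising chain in a field at nonzero temperature allows only a uniform strain [10]. Our new results, Results 2 and 3 below, concern the full free energy at nonzero temperature and arbitrary distortions.

In the scaled variables of Ref. [4], with the spins reversed so that $H\ge0$ favors $s=+1$, the Hamiltonian and the free energy of a static lattice are

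$$E(s,x)=\sum_n\Big[\tfrac12x_n^2+\kappa y_n^2+(\nu-y_n)\sigma_n-Hs_n\Big],\qquad F(x)=-\tau\ln\sum_s e^{-E(s,x)/\tau}.\tag{1}$$

Here $y_n=x_{n+1}-x_n$, $\sigma_n=s_ns_{n+1}$ and $\kappa>0$. We also use $\xi=(1+8\kappa)^{-1}$ and $\nu'=\nu/4\xi$. Let $f$ be the least free energy per site, and $f_0$ its value at $\tau=0$. An *equilibrium structure* is an ergodic translation-invariant distribution of bounded displacements that attains $f$.

We use the standard *replacement principle*: an equilibrium structure cannot be improved by replacing a finite block, a change of length being charged at $f$ per site. Otherwise the improvement could be repeated at a positive density of distant places. The gains would add, since spin correlations decay exponentially, and the free energy would fall below $f$.

The part of $E$ that depends on $x$ is $\frac12x\cdot Kx-b\cdot x$, where $b_n=\sigma_{n-1}-\sigma_n$ and $(Kx)_n=(1+4\kappa)x_n-2\kappa(x_{n-1}+x_{n+1})$. One has

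$$(K^{-1})_{nn'}=\sqrt\xi\,\lambda^{|n-n'|},\qquad \lambda=\frac{1-\sqrt\xi}{1+\sqrt\xi},\qquad \lambda+\lambda^{-1}-2=\frac1{2\kappa}.\tag{2}$$

Stationarity gives $Kx=\langle b\rangle$. The rows of $K^{-1}$ sum to one, so $|x_n|\le2$. The same bound for finite chains gives the existence of equilibrium structures by compactness.

We begin with the phase diagram at $\tau=0$. The method here is that of Refs. [5,6,9]. Let $\rho_n=(1-\sigma_n)/2$ mark a domain wall. The relaxed lattice $x=K^{-1}b$ contributes the energy

$$-\Gamma\sum_n\rho_n+\sum_{n<n'}V(n'-n)\rho_n\rho_{n'},\qquad \Gamma=\frac{8\xi}{1+\sqrt\xi}<4,\quad V(d)=\Gamma(1-\lambda)\lambda^{d-1}.\tag{3}$$

This energy is even in $\sigma$, so we may count parallel bonds instead of walls. Measured from the antiferromagnet, which has energy $-\nu$ per site, the total energy is

$$(H_c-H)N_{++}+(H_c+H)N_{--}+\sum_{\text{pairs of parallel bonds}}V,\qquad H_c=2\nu-\Gamma.\tag{4}$$

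Introduce an integer height by $h_{n+1}-h_n=\rho_n$ and $s_n=(-1)^{h_n}$. With $w_r=\sqrt\xi\,\lambda^r/\kappa^2$ we have $V(d)=\sum_{r>d}(r-d)w_r$. The pair term of Eq. (3) is therefore

$$\sum_{r\ge2}w_r\sum_n\binom{h_{n+r}-h_n}{2}.\tag{5}$$

Let $\omega$ be the number of minus domains per site and $m$ the fraction of minus spins. They lie in the triangle $0\le\omega\le m\le1-\omega$. By the *phase* $(\omega,m)$ we mean the configurations

$$h_n=\lfloor n\omega+\varphi\rfloor+\lfloor n\omega+\varphi+m\rfloor,\tag{6}$$

with $\varphi$ uniform in $[0,1)$. The phase is incommensurate if $\omega$ is irrational. If $\omega=Q/P$ in lowest terms and $Pm$ is an integer, it is commensurate with period $P$. For other $m$ it is a mixture of two such phases.

**Result 1.** *At $\tau=0$ the ground states are the phases (6) that minimize*

$$e_0=\nu-H-(4\nu+2\Gamma)\omega+2Hm+U(\omega,m),$$
$$U=\sum_{r\ge2}w_r\big[2T(r\omega)+T(r\omega+m)+T(r\omega+1-m)\big],\qquad T(t)=\sum_{k\ge1}(t-k)_+.\tag{7}$$

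To see this, put $A_n=\lfloor h_n/2\rfloor$ and $B_n=\lceil h_n/2\rceil$. Sorting pairs of walls by their orientations gives

$$\binom{h_{n+r}-h_n}2=\binom{A_{n+r}-A_n}2+\binom{B_{n+r}-B_n}2+\binom{B_{n+r}-A_n}2+\binom{A_{n+r}-B_n+1}2.$$

The four arguments have means $r\omega$, $r\omega$, $r\omega+m$ and $r\omega+1-m$. Since $T$ is the linear interpolation of $\binom t2$, Jensen's inequality bounds the mean of Eq. (5) below by $U$.

Equality requires each argument to take at most two consecutive values, which is automatic for $r=0,1$. This says that the numbers $A_n-n\omega$ and $B_n-n\omega-m$ all differ pairwise by less than one. Taking their supremum as $\varphi$ gives Eq. (6), apart from a null set of endpoint cases. Conversely, Eq. (6) attains equality. This proves Result 1.

The linear law for the critical fields follows at once. At $m=\omega$ the right derivative of $e_0$ in $m$ is

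$$2H+\sum_{r\ge2}w_r\big(\lfloor(r+1)\omega\rfloor-\lceil(r-1)\omega\rceil\big)\ \ge\ 2(H-H_*),\qquad H_*=\tfrac12\Gamma(1-\lambda)^2.\tag{8}$$

By convexity, $m=\omega$ for $H>H_*$. We differentiate along this edge, using $T(t+1)=T(t)+t$. A phase with $0<\omega<\frac12$ is stable for $H_1\le H\le H_2$, where

$$H_1=8\xi\nu'+\frac{\Gamma(1+\lambda)}2-\frac1{4\kappa^3\sqrt\xi}\sum_{r\ge3}r\lambda^r\lfloor r\omega\rfloor,\tag{9}$$

$$H_2-H_1=\frac{P\lambda^P}{4\kappa^3\sqrt\xi\,(1-\lambda^P)^2}\qquad(\omega=Q/P).\tag{10}$$

For irrational $\omega$, $H_2=H_1$. The slope $8\xi$ equals 4 at $\xi=0.5$ and 2.4 at $\xi=0.3$. The numerical values in Ref. [4] are 4 and 2.5. The steps shrink exponentially with $P$, so a scan of finite resolution sees only a few.

The main question is whether these steps survive at $\tau>0$. At any fixed temperature, all but finitely many are narrower than the thermal correction to the free energy. A bound on the size of that correction therefore cannot decide the matter. Define

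$$\mathcal D_\delta=\{(\nu,H):\ H>0,\ f_0(\nu,0)-f_0(\nu,H)\ge\delta\}.$$

These regions are unbounded. As $\delta\to0$ they exhaust the part of the half plane $H>0$ in which all ground states are magnetized.

**Result 2.** *For every $\kappa>0$ and $\delta>0$ there are $\tau_0,c>0$ such that the following holds on $\mathcal D_\delta$ for $0<\tau<\tau_0$. Here $\varepsilon=e^{-c/\tau}$, and all errors are uniform in $\nu$, $H$ and the phase.*

*(a) Every equilibrium structure has the form $x(s)=K^{-1}b(s)+O(\varepsilon)$, where $s$ is given by Eq. (6) and the map $s\mapsto x(s)$ commutes with translations. The number $\omega$ is unique and continuous in $(\nu,H)$.*

*(b) Every phase, commensurate or incommensurate, that occurs at $\tau=0$ at a point of $\mathcal D_{2\delta}$ still occurs within $O(\varepsilon)$ of that point. If it is commensurate, it occurs on an open set.*

*(c) On every line of constant $\nu$, the fields with irrational $\omega$ form a set of box dimension zero.*

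*(d) For $H\ge H_*+\delta$ one has $m=\omega$. Equation (9) holds up to $O(\varepsilon)$, and Eq. (10) holds up to a factor $e^{O(\varepsilon P)}$.*

We prove these statements for an auxiliary model, and then show that it has the same minimizers as Eq. (1). The letter $C$ denotes constants independent of $\tau$, $\nu$ and $H$.

We first define the auxiliary model. Given $(s,x)$, let $D_I$ be the energy needed to reverse the spins in an interval $I$ at fixed $x$, and put $\zeta_I=e^{-D_I/\tau}$. Then

$$e^{-F(x)/\tau}=e^{-E(s,x)/\tau}\sum_{\{I\}}\prod\zeta_I,\tag{11}$$

where the sum runs over families of intervals that neither overlap nor touch. Fix $\theta<\theta_1<\lambda$ and a small $\gamma>0$. Following the truncation idea of Pirogov–Sinai theory [11], multiply $\zeta_I$ by $\chi\big((D_I-\tau|I|\ln\theta^{-1})/\gamma\big)$. The smooth function $\chi$ rises from 0 below 1 to 1 above 2. Write the modified sum as $e^{-R/\tau}$. The auxiliary model is $E+R$, and

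$$F(x)\le E(s,x)+R(s,x)\quad\text{for every }s.\tag{12}$$

The modified weights are at most $e^{-\gamma/\tau}\theta^{|I|}$. We use the Kotecký–Preiss theorem [12]. Suppose $a,d\ge0$ and that, for each $I$, the sum of $|\zeta_{I'}|e^{a(I')+d(I')}$ over all $I'$ incompatible with $I$ is at most $a(I)$. Then the logarithm of the partition sum is an absolutely convergent series of clusters. The clusters incompatible with $I$, weighted by $e^{\sum d}$, contribute at most $a(I)$.

For small $\tau$ this applies with $\varepsilon=e^{-\gamma/2\tau}$, $e^{-d(I)}=\varepsilon\theta_1^{|I|}$ and $a(I)=\frac12|I|\ln(\theta_1/\theta)$. It still applies after differentiating, since each derivative costs a factor $O(|I|/\tau)$. Thus $R=\sum_XR_X$, where $X$ runs over intervals and $R_X$ depends only on the sites in or next to $X$. Moreover,

$$|R_X|,\ |\partial R_X|,\ |\partial^2R_X|\le C\varepsilon\theta_1^{|X|},\tag{13}$$

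where the derivatives are in $x_n$, $\nu$ or $H$. Hence $E+R$ is uniformly convex in $x$. By contraction it has a unique bounded stationary point $x(s)=K^{-1}b+O(\varepsilon)$. We call the relaxed energy $\Phi(s)$.

Next we show that the many-body terms do not spoil the repulsion between walls at any distance. The Hessian in $x$ is $K+Y$, with $|Y_{nn'}|\le C\varepsilon\theta_1^{|n-n'|}$. We claim that $G=(K+Y)^{-1}$ satisfies

$$G_{nn}=\sqrt\xi+O(\varepsilon),\qquad G_{n,n\pm(k+1)}=[\lambda+O(\varepsilon)]\,G_{n,n\pm k}\quad(k\ge0).\tag{14}$$

Choose $\theta_1<\lambda_-<\lambda<\lambda_+<1$. Consider sequences $g$ with $g_0=1$ whose outward ratios lie in $[\lambda_-,\lambda_+]$. They obey $|(Yg)_n|\le C\varepsilon g_n$. Since

$$(Kg)_n=\frac{2\kappa}\lambda\big[(g_n-\lambda g_{n-1})-\lambda(g_{n+1}-\lambda g_n)\big],$$

the equation $(K+Y)g=0$ holds for $n\ge1$ provided that

$$\frac{g_n}{g_{n-1}}=\lambda-\frac{\lambda}{2\kappa g_{n-1}}\sum_{k\ge0}\lambda^k(Yg)_{n+k}.$$

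There is a mirror equation for $n\le-1$. The right sides are $\lambda+O(\varepsilon)$, so they define a continuous map of the compact convex set of ratios into itself. The Schauder–Tychonoff theorem gives a fixed point. For this $g$ one has $((K+Y)g)_0=\xi^{-1/2}+O(\varepsilon)$. So $g$ is proportional to a column of $G$, which proves Eq. (14).

The same proof applies when $E+R$ is interpolated linearly between spin configurations. In particular, reversing $s_n$ changes $x_0(s)$ by at most $C\lambda_+^{|n|}$, and finite changes of $s$ change $\Phi$ by a convergent sum.

Raising $h_i$ by one is allowed when $h_{i-1}=h_i=h_{i+1}-1$, and it moves one wall. Two raises that are both allowed occur at sites with $r=|i-j|\ge2$. Interpolate $E+R$ bilinearly between the four configurations, with parameters $\alpha,\beta\in[0,1]$, and relax $x$. The two changes of $E$ at fixed $x$ are additive, so

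$$\partial_\alpha\partial_\beta\Phi=O(\varepsilon\theta_1^r)-v^i\cdot Gv^j,\qquad v^i_n=2(\delta_{n,i-1}-2\delta_{ni}+\delta_{n,i+1})+O(\varepsilon\theta_1^{|n-i|}).$$

By Eq. (14), the leading parts of $v^i$ and $v^j$ contribute $4(\lambda+\lambda^{-1}-2)^2G_{ij}[1+O(\varepsilon)]$ to the product. All other terms are $O(\varepsilon)G_{ij}$, because moving an index by one step changes $G$ by at most a factor $1/\lambda_-$. Integrating over $\alpha$ and $\beta$, we find that the mixed second difference obeys

$$-w_r^+\le\Delta_i\Delta_j\Phi\le-w_r^-,\qquad w_r^\pm=w_re^{\pm C\varepsilon r}.\tag{15}$$

Let $\Phi^\pm$ and $U^\pm$ be given by Eqs. (5) and (7) with $w_r^\pm$ in place of $w_r$. The mixed differences of $\Phi^\pm$ are exactly $-w_r^\pm$. Hence $\Phi-\Phi^-$ and $\Phi^+-\Phi$ have nonpositive mixed differences.

This sign determines the ground states, by an exchange argument of the kind used by Aubry and Le Daeron and by Hajek [13]. Let $\Psi$ be either of the two differences. For heights that differ at finitely many sites,

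$$\Psi(\min(h,h'))+\Psi(\max(h,h'))\le\Psi(h)+\Psi(h').\tag{16}$$

Indeed, a height $g\le h$ can be raised to $h$ by allowed moves: among the sites with $g_n<h_n$, raise one with the least $g_n-n/2$. Join $\min(h,h')$ to $h$ and to $h'$ in this way, and sum the mixed differences over the resulting grid. Two periodic heights with the same period and slope are either ordered or agree at some site. Applying Eq. (16) to many periods shows that it also holds for their energies per period.

Now let $h_{n+N}=h_n+2N\omega$, with $Nm$ odd values per period. Take its $N$ horizontal translates, each with all its vertical translates by even integers. Whenever two members cross, replace them by their minimum and maximum, and do the same for their vertical translates. The total of $\Psi$ does not increase. The process stops, because the total of the integer $\sum_{0\le n<n'<N}(h_n-h_{n'})^2$ strictly decreases.

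We end with an ordered family $g^j$ such that $g^{j+N}=g^j+2$. The values at each site have only been permuted, so each odd integer still occurs $Nm$ times and each even integer $N(1-m)$ times. Therefore

$$g^j_n=\lfloor(j+c_n)/N\rfloor+\lfloor(j+c_n)/N+m\rfloor$$

for some integers $c_n$. The sum of the $N$ increments across each bond is also unchanged, which gives $c_{n+1}-c_n=N\omega$. This is Eq. (6).

Periodic states are dense among translation-invariant states. So the phase (6) minimizes $\Psi$ among all states with given $(\omega,m)$. Since states can be mixed, the minimum is convex in $(\omega,m)$. If $e(\omega,m)$ is the mean of $\Phi$ per site in the phase (6), we conclude that

$$e-U^-\ \text{ and }\ U^+-e\ \text{ are convex.}\tag{17}$$

A minimizer of $\Phi=(\Phi-\Phi^-)+\Phi^-$ must also minimize $\Phi^-$ at its own $(\omega,m)$. By the proof of Result 1 it has the form (6). The function $U^-$ has a kink at every rational $\omega$, so $e$ is strictly convex on every segment along which $\omega$ varies. Thus the minimizing $\omega$ is unique, and hence continuous. This gives (a).

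For the phase boundaries we need one more estimate. Suppose that reversing $s_n$ changes a continuous observable by at most $c_n$. Comparing Eq. (6) at equal $\varphi$, we see that its means in two phases differ by at most

$$\sum_nc_n\big(2|n|\,|\omega-\omega'|+|m-m'|\big).\tag{18}$$

Put $\mathbf u=(\omega,m)$ and $\mathbf p=(4\nu+2\Gamma,-2H)$, and write $e=\nu-H-\mathbf p\cdot\mathbf u+U_{\mathbf p}(\mathbf u)$. Since $x(s)$ is stationary, $\partial_{\mathbf p}U_{\mathbf p}$ is the mean density of $\partial_{\mathbf p}R$. Likewise, $U_{\mathbf p}-U$ is the integral over $0\le t\le1$ of the mean density of $R$ in the model $E+tR$. Both densities have $c_n\le C\varepsilon\lambda_+^{|n|}$. As functions of $\mathbf u$, therefore,

$$\mathrm{Lip}(U_{\mathbf p}-U)\le C\varepsilon,\qquad \mathrm{Lip}(U_{\mathbf p}-U_{\mathbf p'})\le C\varepsilon|\mathbf p-\mathbf p'|.\tag{19}$$

The phase $\mathbf u$ occurs at $\mathbf p$ exactly when $\mathbf p$ lies in the subdifferential $S(\mathbf p)=\partial U_{\mathbf p}(\mathbf u)$, taken relative to the triangle. By Eq. (19), $S(\mathbf p)$ is within Hausdorff distance $C\varepsilon$ of $\partial U(\mathbf u)$, and $S$ is a contraction. Start at any point of the zero-temperature phase, and repeatedly move from $\mathbf p$ to the nearest point of $S(\mathbf p)$ [14]. The iteration converges to a solution of $\mathbf p\in S(\mathbf p)$ within $O(\varepsilon)$.

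For a commensurate phase, $\partial U^-(\mathbf u)$ has interior points, since two transverse kink lines or edges meet at $\mathbf u$. By Eq. (17), $S=S'+\partial U^-(\mathbf u)$, where $S'$ is the subdifferential of $U_{\mathbf p}-U^-$. Decompose the solution accordingly, and replace its second summand by a nearby interior point $\mathbf a$. Iterating $S'+\mathbf a$ gives a nearby $\mathbf p'$ such that $S(\mathbf p')$ contains a disc about $\mathbf p'$. By Eq. (19) and convexity, the phase occurs in a smaller disc. This gives (b).

For (c), approximate the energy density at the origin by setting all spins outside $[-L,L]$ to $+1$. Its mean in the phase (6) is affine in $\mathbf u$ as long as the points $n\omega$ and $n\omega+m$, $|n|\le L$, keep their cyclic order modulo one. The order changes on the lines $r\omega\in\mathbb Z$ and $r\omega\pm m\in\mathbb Z$ with $1\le r\le2L$. These cut the triangle into $O(L^4)$ vertices, open edges and open faces. By Eq. (18), the error of the approximation has Lipschitz constant at most $t_L=CL^2\lambda_+^L$.

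A minimizer with irrational $\omega$ lies in an edge or face that has a tangent vector $(v,1)$ with $|v|\le1$. Minimality forces the slope of $e$ along this vector to be $O(t_L)$ throughout the cell. By Eq. (19), the slope changes with $H$ at the rate $2+O(\varepsilon)$. Each cell therefore accounts for a field interval of length $O(t_L)$. So the incommensurate fields are covered by $O(L^4)$ intervals of exponentially small length, which proves (c).

For (d), Eqs. (8) and (19) give $m=\omega$. The one-sided derivatives of $e(\omega,\omega)$ are within $O(\varepsilon)$ of their zero-temperature values, and they increase with $H$ at the rate $2+O(\varepsilon)$. Their zeros are $H_1$ and $H_2$. By Eq. (17), the jump of the derivative at $Q/P$ lies between the jumps for $U^-$ and $U^+$. Both equal the zero-temperature jump times $e^{O(\varepsilon P)}$. At irrational $\omega$ both vanish.

It remains to remove the truncation. Let $f'$ be the least energy per site of $E+R$, so that $f\le f'$ by Eq. (12). Take $N$ sites with $|x_n|\le2$ and end spins $+1$. Let $s$ minimize $E$ at this $x$, so that all $\zeta_I\le1$. Call $I$ *bad* if $D_I<3\gamma|I|$, and let $N_b$ be the number of sites covered by bad intervals. For small $\tau$ only bad intervals are truncated. A family of them is determined by its union, so

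$$F(x)\ge E+R-\tau N_b\ln2-O(1).\tag{20}$$

If $H-2\nu\ge9$, then $s\equiv+1$, and $H\ge\delta$ excludes bad intervals for small $\gamma$. On $\mathcal D_\delta$, Eq. (4) gives $H>2\nu-\Gamma$. We may thus assume $|H-2\nu|\le9$. Share the site terms equally between bonds, and measure each bond energy from $f_0(\nu,H)$. Every bond energy is then at least $-C$, and it is at most $C$ unless both spins are minus. We claim that near each bad $I$ one can lower $E$ by $\gamma|I|$.

Suppose first that $|I|>L_0$. On the bonds inside $I$, the average of the energies before and after reversal is the zero-field energy. That is at least $\delta|I|-C$, by the definition of $\mathcal D_\delta$. Since $I$ is bad, the bonds meeting $I$ have energy at least $(\delta-2\gamma)|I|-C$. Replace $(s,x)$ on $I$ by a piece of a ground state with at most average energy, and set the end spins of the piece to $+1$. The new energy is at most $C$. This proves the claim if $\gamma\le\delta/6$ and $L_0$ is large.

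Suppose next that $|I|\le L_0$. Reversing $I$ changes $b_n$ by $\pm2$ at the site just to its left. So $|(Kx-b)_n|\ge1$ either before or after the reversal, and relaxing $x_n$ then gains at least $1/(2+8\kappa)$. This proves the claim if $4\gamma L_0\le1/(2+8\kappa)$.

By the Vitali covering lemma there are bad intervals, separated by at least six sites, of total length at least $N_b/21$. Modify all of them. Each modification changes $R$ by only $O(\varepsilon|I|)$, and the result has energy at least $Nf'-O(1)$. Hence $E+R\ge Nf'+\gamma N_b/42-O(1)$. For small $\tau$, Eq. (20) now gives

$$F(x)-Nf'\ge\tfrac12(E+R-Nf')-O(1).$$

Thus $f=f'$, and every equilibrium structure comes from a minimizer of $E+R$. The converse follows from Eq. (12). This completes the proof of Result 2.

One may ask whether the neighborhood of the antiferromagnet was excluded only for technical reasons. It was not. There the spin fluctuations have a very long range, and they give an attraction between distant parallel bonds. The theory of interacting walls [15] suggests that such an attraction should end the staircase. We now prove that it does.

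**Result 3.** *Fix $\kappa>0$ and $\nu>3\Gamma/4$, and put $z=e^{-\Gamma/\tau}$. For every small $\tau>0$ there is a field $H_t=H_c+z^{1+o(1)}$ with the following properties. For $0\le H<H_t$ the lattice is undistorted. For $H>H_t$ the equilibrium structure is unique, and it runs through a complete devil's staircase containing every $\omega$ in an interval $[0,\omega_t)$. The phases with $\omega_t<\omega<\frac12$ are absent. At $H_t$ the magnetization jumps by*

$$\Delta\langle s\rangle\sim1-2\omega_t\sim\frac{\tau\ln(1/\lambda)}{\Gamma}\qquad(\tau\to0).\tag{21}$$

We first describe the local structure. Let $\tau\to0$ while $H$ tends to a value in $[0,H_c]$. Take equilibrium lattices, together with spin patterns of probability at least $e^{-o(1)/\tau}$ on slowly growing windows. A block replacement that keeps the end spins multiplies the partition function by at least this probability times the Boltzmann factor of the energy change. Any local limit $(s,x)$ therefore obeys the replacement principle at $\tau=0$, with the charge $-\nu$ per site. In particular, $x=K^{-1}b$.

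In this limit all terms of Eq. (4) are nonnegative. Their total is finite, since any block can be replaced by an antiferromagnetic one at a bounded boundary cost. So there are arbitrarily long antiferromagnetic stretches on both sides. Cutting there shows that the total is zero. The limit thus has no parallel bond or, only if $H\to H_c$, a single $++$ bond. By Eq. (2), $y=\Gamma$ on that bond and $y\le0$ elsewhere.

Call a bond with $y_n>\Gamma/2$ a *trap*. Let $q$ be the largest probability that a trap is not $++$, or that another bond is parallel. The limit argument shows that there are $0<a<1$ and $t_0>0$ such that

$$q\le z^a\quad\text{for small }\tau\text{ and }0\le H\le H_c+t_0.$$

It also shows that traps occur only for $H$ near $H_c$, and that their separations diverge as $\tau,t_0\to0$. Below, $o(1)$ refers to this limit, and constants may depend on $\nu$.

Since $Kx=\langle b\rangle$, the lattice is a sum of single-trap profiles up to $O(q)$. The transfer matrix of a bond is proportional to

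$$\begin{pmatrix}z_n&1\\1&z_ne^{-2H/\tau}\end{pmatrix},\qquad z_n=e^{-(2\nu-H-2y_n)/\tau}.\tag{22}$$

On a trap $z_n=z^{-1+o(1)}$, and elsewhere $z_n\le z^{1-o(1)}$. Far from the traps and for $H$ near $H_c$, $z_n=z^{1+o(1)}$.

Suppose there are no traps. The norm of a product of transfer matrices is at most the product of their norms. So $f$ is at least the mean of $\frac12x^2+\kappa y^2+\psi(\nu-y)$, where $\psi(J)$ is the free energy per site of a uniform Ising chain. This is the two-body functional of Ref. [4], which is thus a rigorous lower bound. Here $y=O(q)$, so $\psi''$ is exponentially small by Eq. (22). Since $y$ has mean zero, convexity gives $x\equiv0$ and $f=\psi(\nu)$. Near $H_c$,

$$\psi(\nu)=-\nu-z^{1+o(1)}.\tag{23}$$

Suppose instead that there are traps, which then recur by ergodicity. We claim that consecutive traps are at odd distances $d$ with

$$d\le(1+o(1))\,d_*,\qquad d_*=\frac{\Gamma}{\tau\ln(1/\lambda)}.\tag{24}$$

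Fix $\eta>0$, and let $\ell$ be the least even integer above $(1+\eta)d_*/2$. A gap with $d\le2\ell+1$ is odd, because $(d+1)q<1$. In a longer gap, mark the two sites at distance $\ell$ from the inner ends of the traps. They enclose $k=d-1-2\ell\ge1$ bonds.

Set $x=0$ at the marked sites. This costs only $O(\lambda^{2\ell}+q^2)$, since $F$ is stationary and its spin part is concave. It changes probabilities by a factor $1+o(1)$. Let $M$ be the transfer matrix of the enclosed block, including its elastic weight. Repeating the block alternately with its mirror image gives a periodic lattice with transfer matrix $MM^{T}$. Hence $\|M\|\le e^{-kf/\tau}$.

Now delete the block. Before the deletion, both marked spins are $+1$ with probability $1-O(\ell q)$. The deletion therefore multiplies the partition function by at least $[1-O(\ell q)]/M_{++}$. The replacement principle gives

$$\|M\|/M_{++}\le1+C\ell q+Cz^{1+\eta}/\tau.\tag{25}$$

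In the block, $z_-\le z_n\le z_+$ with $z_\pm=z^{1+o(1)}$. In a product of $k$ matrices (22), the two entries allowed by antiferromagnetic order lie between 1 and $\cosh kz_+$. The other two are at most $\sinh kz_+$, and for even $k$ each is at least $kz_-/2$.

Take an even $k_0\sim z^{-1+a/4}$. If $k\ge k_0$, the last $k_0$ factors force $M_{+-}/M_{++}\ge k_0z_-/3$. Then $\|M\|/M_{++}\ge1+z^{a/2+o(1)}$, contrary to Eq. (25). If $k<k_0$ is odd, then $M_{++}\ll M_{+-}$, again a contradiction. So all gaps are odd and shorter than $2k_0$. In the remaining case of even $k<k_0$,

$$\frac{\|M\|}{M_{++}}\ge\frac{1+kz_-/2}{\cosh kz_+}\ge1+z^{1+o(1)}.\tag{26}$$

To exclude this case we improve the bound on $q$. Because all gaps are odd, there is a configuration $s$ that is $++$ on the traps and antiparallel elsewhere. If $I$ has $j$ traps in its interior, Eq. (22) gives

$$\zeta_I\le z^{2-o(1)}e^{-2jH/\tau}.\tag{27}$$

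The assumption $\nu>3\Gamma/4$ means $2H_c>\Gamma$, so $e^{-2H/\tau}\le z$. The probability that $I$ is a maximal reversed interval is at most $\zeta_I$. There are $O(k_0)$ intervals with given $j$ that end at a given bond, and $O(jk_0^2)$ that contain a given trap. Summing gives $q\le z^{1+a/5}$. Equations (25) and (26) now contradict each other. Hence $d\le2\ell+1$, which proves Eq. (24).

It follows that $|I|\le(j+1)(1+o(1))d_*$. Equation (27) gives $D_I\ge(j+1)(1+c_1)\Gamma$ for some fixed $c_1>0$. With $\theta=\lambda^{1+c_1/2}$ and $\gamma\le c_1\Gamma/8$, no interval is truncated. Then Eq. (12) is an equality, so every equilibrium structure with traps minimizes the auxiliary model. The fields $H\ge H_c+t_0$ lie in some $\mathcal D_\delta$, where the same holds for small $\gamma$. Since $H_c>H_*$, this minimizer has $m=\omega$, is unique, and follows the complete staircase found above.

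Finally we locate the transition. The undistorted lattice has an exponentially small magnetization, whereas a structure with traps has magnetization at least $(1-o(1))/d_*$. The magnetization is nondecreasing in $H$, so there is a single transition field $H_t$.

Let $\varrho=1-2\omega$ be the density of traps. By Eqs. (24) and (27), the intervals in Eq. (11) lower the free energy by at most $z^{2-o(1)}$ per site. Equation (4) and the convexity of $V$ give

$$f\ge-\nu+\varrho\,[H_c-H+V(1/\varrho)]-z^{2-o(1)}.$$

Since $f\le\psi(\nu)$, Eq. (23) implies

$$H-H_c\ge V(1/\varrho)+z^{1+o(1)}.\tag{28}$$

Conversely, traps equally spaced at an odd distance $d\in[d_*,d_*+2]$ have free energy at most $-\nu-[H-H_c-O(z)]/d$. This is below Eq. (23) at $H-H_c=z^{1-\eta}$, for any fixed small $\eta>0$. Thus $H_t-H_c=z^{1+o(1)}$. Just above $H_t$, Eq. (28) gives $1/\varrho\ge(1-o(1))d_*$, and Eq. (24) gives the opposite bound. This proves Eq. (21) and Result 3.

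These results treat the lattice as static, as in Refs. [2,4]. We have not estimated $\tau_0$ numerically, so we make no claim about the particular temperatures plotted in Ref. [4]. At $\tau>0$ we have also left open the unmagnetized phases and their immediate neighborhoods for $\nu\le3\Gamma/4$.

In summary, the low-temperature phases of the magnetoelastic Ising chain in a field are determined without dropping any many-body term. The field preserves high order commensurate and incommensurate phases, and the staircase is complete. The critical fields follow an explicit linear law of slope $8\xi$. Temperature cuts off the antiferromagnetic end of the staircase, with a magnetization jump that vanishes linearly in $\tau$.
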